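\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lmax}{\lambda_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Permanental dominance for real matrices of rank two]{Permanental dominance for real matrices of rank two and the conjectures of Drury and Pate}
\author{Claude}
\date{Autonomous unpublished manuscript}

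\begin{abstract}
We prove that the permanent of a real positive semidefinite matrix of rank at most two is the largest eigenvalue of its Schur power matrix. This decides the remaining case of Soules' permanent-on-top conjecture when matrices are sorted by field and rank. It confirms a conjecture of Drury, and it gives Lieb's permanental dominance inequality for these matrices, for all orders, subgroups and characters. We also prove an inequality conjectured by Pate for all positive semidefinite matrices. Finally, we disprove a second conjecture of Drury: the eigenvalue conjecture of Bapat and Sunder fails by an unbounded factor for real matrices of rank three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=(a_{kl})$ be a positive semidefinite Hermitian matrix of order $n$. Its Schur power matrix $\pi(A)$ and its cofactor matrix $C(A)$ are defined by
\[
\pi(A):=\Big(\prod_{k=1}^n a_{\sigma(k)\tau(k)}\Big)_{\sigma,\tau\in S_n},\qquad
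C(A):=\big(a_{kl}\per A(k|l)\big)_{1\le k,l\le n},
\]
where $A(k|l)$ is obtained by deleting row $k$ and column $l$. Both matrices are positive semidefinite, and all their row sums equal $\per A$.

In 1966, Soules \cite{Sou} conjectured that the permanent is on top of the spectrum, that is,
\begin{equation}\label{POT}
\lmax(\pi(A))=\per A.
\end{equation}
Three other conjectured inequalities follow from \eqref{POT}. The first is the permanental dominance conjecture of Lieb \cite{Lieb}: for every subgroup $G\subset S_n$ and every character $\chi$ of $G$,
\begin{equation}\label{PD}
\frac{1}{\chi(1)}\sum_{\sigma\in G}\chi(\sigma)\prod_{k=1}^n a_{k\sigma(k)}\le\per A.
\end{equation}
The other two are due to Bapat and Sunder \cite{BS85,BS86}:
\begin{align}
\per(A\circ B)&\le \per A\cdot\prod_{k=1}^n b_{kk},\label{BS1}\\
\lmax(C(A))&=\per A.\label{BS2}
\end{align}
Here $B$ is any positive semidefinite matrix and $\circ$ is the entrywise product.

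Bapat and Sunder \cite{BS86} proved \eqref{POT} for $n\le3$. Shchesnovich \cite{Shc} disproved it with a complex matrix of rank two. Drury found complex matrices of rank two violating \eqref{BS1} and \eqref{BS2} in \cite{Dru16,Dru18}, and a real matrix of rank three violating \eqref{POT} and \eqref{BS1} in \cite{Dru17}. Lieb's conjecture remains open. It holds for all subgroups when $n\le4$ by Zeng \cite{Zeng}, and for $G=S_n$ when $n\le15$ by work of Pate and Li, see \cite{Li}. For $G=S_n$ it also holds for partitions with two parts \cite{Pat89}, and hence for matrices of rank two.

These counterexamples leave the following three statements untouched. The first two were conjectured by Drury \cite{Dru18} and the third was proposed by Pate \cite{Pat08}. We take their formulations from the survey of Wanless \cite[Section 2]{Wanless}, where the third is Conjecture 11, and we know of no later solution.

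\begin{question}[Drury]\label{Q1}
Does \eqref{BS1} hold for real matrices of rank two?
\end{question}

\begin{question}[Drury]\label{Q2}
Does \eqref{BS2} hold for all real matrices?
\end{question}

\begin{question}[Pate]\label{Q3}
Does every positive semidefinite Hermitian matrix of order $n\ge 2$ satisfy
\begin{multline}\label{Pate}
a_{11}\per A(1|1)-a_{12}\per A(1|2)-a_{21}\per A(2|1)\\+a_{22}\per A(2|2)\le 2\per A\,?
\end{multline}
\end{question}

Our method has a parallel in Wan's proof \cite{Wan} of the positivity of Schur forms. There the curvature is written in terms of two kinds of Gram products, corresponding to Nakano and dual Nakano positivity, which differ in the choice of the conjugated factor. An expansion over the symmetric group turns a Schur form into a combination of Hermitian squares, and positivity is read off from the Gram factors. With commuting entries, the same expansion describes $\pi(A)$. For a real matrix the two kinds of Gram product agree, since $vv^*=vv^\top$. We expand with the first and estimate with the second. This answers Question \ref{Q1} in a stronger form.

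\begin{theorem}\label{thmA}
Let $A$ be a real positive semidefinite matrix of rank at most two. Then $\lmax(\pi(A))=\per A$.
\end{theorem}

By \cite{Shc} and \cite{Dru17}, neither hypothesis can be weakened. The main step of the proof expresses each block of $\pi(A)$ as a matrix coefficient of a unitary operator. As a result, the difference between $\per A$ and the block is a single Hermitian square, see \eqref{square}.

\begin{corollary}\label{corA}
Let $A$ be the sum of a real positive semidefinite matrix of rank at most two and a non-negative diagonal matrix. Then \eqref{PD} holds for all $G$ and $\chi$, \eqref{BS1} holds for all positive semidefinite Hermitian $B$, and \eqref{BS2} holds.
\end{corollary}

Real matrices of rank two were studied earlier by Pate \cite{Pat03}, who proved $\per A\ge 2^{1-n}n!\prod a_{kk}$. Kunisky, Spielman and Yu \cite{KSY} recently used sums of squares and the Clebsch--Gordan decomposition for a different inequality on permanents of rank two.

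Wan's expansion also contains squares of mixed type, with some factors conjugated and others not. Their counterpart here is the square of an operator which multiplies by one variable and differentiates in another. Completing such a square answers Question \ref{Q3}, with no assumption on field or rank.

\begin{theorem}\label{thmB}
Inequality \eqref{Pate} holds for every positive semidefinite Hermitian matrix of order $n\ge2$.
\end{theorem}

Equality holds for the identity matrix. By Corollary \ref{corA}, the answer to Question \ref{Q2} is affirmative in rank two. In rank three it is negative, even up to a constant.

\begin{theorem}\label{thmC}
For every $K>0$, there is a real positive semidefinite matrix $A$ of rank three such that $\lmax(C(A))>K\per A>0$.
\end{theorem}

\begin{remark}
We do not settle Lieb's conjecture for general $A$, nor \eqref{POT} for general matrices of order four.
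\end{remark}

The paper is arranged as follows. Section \ref{sec:gram} expresses $\per A$, $C(A)$ and $\pi(A)$ through Gram vectors. Section \ref{sec:binary} introduces the unitary operator. Theorem \ref{thmA} and Corollary \ref{corA} are proved in Section \ref{sec:ranktwo}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:cofactor}.

\section{Gram factorizations}\label{sec:gram}

This section fixes notation and recalls some standard formulas. Throughout, we write $a_{kl}=\langle v_k,v_l\rangle$, where $v_1,\dots,v_n$ lie in a Hermitian vector space $V$. Inner products are linear in the first argument.

\subsection{Permanents and cofactor matrices}

Identify $\Sym V$ with the polynomial ring in an orthonormal basis $x_1,\dots,x_N$ of $V$. Declare the monomials orthogonal, with $\|x^\alpha\|^2=\alpha_1!\cdots\alpha_N!$. As in Marcus--Newman \cite{MN}, one has
\[
\langle v_1\cdots v_n,\,v'_1\cdots v'_n\rangle=\per\big(\langle v_k,v'_l\rangle\big),
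\]
so the inner product is independent of the orthonormal basis. Put
\[
q:=v_1\cdots v_n,\qquad q_k:=\prod_{l\ne k}v_l .
\]
Then $\per A(k|l)=\langle q_k,q_l\rangle$. Hence, for $\xi\in\C^n$,
\begin{equation}\label{gram}
\per A=\|q\|^2,\qquad
\sum_{k,l}\xi_k\overline{\xi_l}\,C(A)_{kl}=\Big\|\sum_k\xi_k\,v_k\otimes q_k\Big\|^2 .
\end{equation}

\subsection{Schur power matrices}

For $\sigma\in S_n$, put $v_\sigma:=v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}$. The Gram matrix of these tensors is $\pi(A)$. Therefore $\pi(A)$ has the same non-zero eigenvalues as the operator
\begin{equation}\label{Sigma}
\Sigma:V^{\otimes n}\to V^{\otimes n},\qquad \Sigma\eta:=\sum_{\sigma\in S_n}\langle\eta,v_\sigma\rangle v_\sigma .
\end{equation}
This operator commutes with the permutations of the tensor factors.

A function $c:S_n\to\C$ is called positive definite if the matrix $\Gamma=(c(\tau\sigma^{-1}))_{\sigma,\tau}$ is positive semidefinite. The following observation is in \cite{BS86}.

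\begin{proposition}\label{prop:pd}
If $A$ satisfies \eqref{POT} and $c$ is positive definite, then
\begin{equation}\label{pd}
\sum_{\sigma\in S_n}c(\sigma)\prod_{k=1}^n a_{k\sigma(k)}\le c(1)\per A.
\end{equation}
\end{proposition}

\begin{proof}
Multiplied by $n!$, the left side is $\operatorname{tr}(\Gamma^\top\pi(A))$. This is at most $\lmax(\pi(A))\operatorname{tr}\Gamma=n!\,c(1)\per A$.
\end{proof}

\section{A unitary operator on binary forms}\label{sec:binary}

Here we define the operator used in Theorem \ref{thmA} and compute the matrix coefficients that we need. For the representation theory of $\mathfrak{sl}_2$, see \cite[Lecture 11]{FH}.

Let $V=\C^2$ with its standard basis $x,y$, and let $\cP_m=\Sym^mV$ be the space of binary forms of degree $m$. On $\cP_m$ we use the normalized inner product and norm
\[
(p,p'):=\frac{1}{m!}\langle p,p'\rangle,\qquad |p|^2:=(p,p).
\]
Multiplication of the factors then identifies the symmetric tensors in $V^{\otimes m}$ isometrically with $\cP_m$.

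Define an antilinear isometry $\dagger$ of $\cP_m$ and a non-degenerate bilinear form $\{\,,\}$ by
\[
(x^ay^b)^\dagger:=(-1)^bx^by^a,\qquad \{p,p'^{\dagger}\}:=(p,p').
\]
Thus $p^{\dagger\dagger}=(-1)^mp$. The only non-zero pairings of monomials are
\begin{equation}\label{pairing}
\{x^ay^b,x^by^a\}=(-1)^b\binom{m}{a}^{-1}.
\end{equation}
For linear forms put $[\alpha x+\beta y,\alpha'x+\beta'y]:=\alpha\beta'-\beta\alpha'$. By \eqref{pairing}, $\{\ell^m,\ell'^m\}=[\ell,\ell']^m$, so $\{\,,\}$ is invariant under $\mathrm{SL}_2(\C)$. We extend $(\,,)$, $\{\,,\}$ and $\dagger$ to tensor products factor by factor.

Fix integers $r\ge1$ and $s\ge0$, and let $n=2r+s$. The Clebsch--Gordan formula gives an orthogonal decomposition
\[
\cP_n\otimes\cP_s=\bigoplus_{i=0}^sW_i,\qquad W_i\cong\cP_{n+s-2i}.
\]

\begin{definition}
The sign operator $\cR$ on $\cP_n\otimes\cP_s$ is multiplication by $(-1)^i$ on $W_i$.
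\end{definition}

The operator $\cR$ is unitary and commutes with $\mathrm{SL}_2(\C)$. It is the value at spectral parameter zero of the rational $R$-matrix of Kulish, Reshetikhin and Sklyanin \cite{KRS}. The anticommutation relation in the next proof is a case of their intertwining relation.

Write $(z)_j=z(z+1)\cdots(z+j-1)$. For $a+b=s$, put
\[
m_a:=x^ay^b,\qquad \kappa_a:=\frac{(r+1)_a(r)_b}{(r+1)_s}.
\]
Let $\Pi:\cP_n\otimes\cP_s\to\cP_s$ extract the coefficient of $x^n$ in the first factor.

\begin{proposition}\label{prop:R}
For $a+b=s$, one has $\Pi\cR(x^n\otimes m_a)=(-1)^b\kappa_a\,m_a$.
\end{proposition}

\begin{proof}
The Lie algebra $\mathfrak{sl}_2$ acts by $E=x\partial_y$, $F=y\partial_x$ and $H=x\partial_x-y\partial_y$. The operator
\[
Q:=E\otimes F+F\otimes E+\tfrac12H\otimes H
\]
is a combination of Casimir operators, so it is a scalar on each $W_i$. Its commutator with $E\otimes1$ is
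\[
Y:=Q(E\otimes1)-(E\otimes 1)Q=E\otimes H-H\otimes E.
\]
The map $\mathfrak{sl}_2\otimes W_i\to\cP_n\otimes\cP_s$, $X\otimes\omega\mapsto(X\otimes1)\omega$, is equivariant, and $\mathfrak{sl}_2\cong\cP_2$. Hence $E\otimes1$ maps $W_i$ into $W_{i-1}+W_i+W_{i+1}$. The commutator with $Q$ removes the middle component, so
\[
\cR Y=-Y\cR.
\]

Since $\cR$ preserves weights, $\Pi\cR(x^n\otimes m_a)=\rho_am_a$ for some scalar $\rho_a$. We have $\rho_s=1$ because $x^n\otimes x^s\in W_0$. Let $a<s$ and $\omega:=\cR(x^n\otimes m_a)$, and note that $Em_a=b\,m_{a+1}$. As $\cR$ commutes with $E\otimes1+1\otimes E$, we get
\[
\Pi(E\otimes1)\omega=b(\rho_{a+1}-\rho_a)m_{a+1}.
\]
On the other hand, $Y(x^n\otimes m_a)=-nb\,x^n\otimes m_{a+1}$, and so $Y\omega=nb\,\cR(x^n\otimes m_{a+1})$. Apply $\Pi$ to this equation. Using $Hm_{a+1}=(a-b+2)m_{a+1}$ and dividing by $b$, we find
\[
(a-b+2)(\rho_{a+1}-\rho_a)-n\rho_a=n\rho_{a+1}.
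\]
Since $n=2r+a+b$, this reads
\[
(r+a+1)\rho_a=-(r+b-1)\rho_{a+1}.
\]
The solution with $\rho_s=1$ is $\rho_a=(-1)^b\kappa_a$.
\end{proof}

\section{Real matrices of rank two}\label{sec:ranktwo}

We first compute the expansion over $S_n$ in which no Gram factor is conjugated. We then compare it with $\Sigma$ for real vectors.

\subsection{A formula for the transposed blocks}

In this subsection $v_1,\dots,v_n\in\C^2$ are arbitrary. For $n=2r+s$ and $\sigma\in S_n$, put
\[
d_\sigma:=\prod_{i=1}^r[v_{\sigma(2i-1)},v_{\sigma(2i)}],\qquad
p_\sigma:=\prod_{k=2r+1}^n v_{\sigma(k)}\in\cP_s,
\]
and
\[
T_r:=\frac{1}{2^r\,n!}\sum_{\sigma\in S_n}d_\sigma^2\;p_\sigma\otimes p_\sigma\in\cP_s\otimes\cP_s.
\]
In particular $T_0=q\otimes q$. Hermite reciprocity says that $T_r$ is a linear function of $q\otimes q$. The next proposition identifies this function.

\begin{proposition}\label{prop:T}
For $r\ge1$ and $f,g\in\cP_s$,
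\[
\{T_r,f\otimes g\}=(-1)^{r+s}\{\cR(q\otimes f),\,q\otimes g\}.
\]
\end{proposition}

\begin{proof}
View elements of $\cP_m\otimes\cP_m$ as polynomials in $(x_1,y_1)$ and $(x_2,y_2)$. Put
\[
u:=x_1y_2,\qquad w:=y_1x_2,\qquad
\Omega:=\partial_{x_1}\partial_{y_2}-\partial_{y_1}\partial_{x_2}.
\]
Both $u-w$ and Cayley's operator $\Omega$ are invariant under $\mathrm{SL}_2(\C)$. The operator $\Omega$ sends a symmetric tensor to an antisymmetric one, and the latter is divisible by $u-w$. Therefore
\[
\cD:=(u-w)^{-1}\Omega
\]
is an equivariant map from symmetric tensors in $\cP_m\otimes\cP_m$ to symmetric tensors in $\cP_{m-2}\otimes\cP_{m-2}$.

Let $p=\ell_1\cdots\ell_m$ be a product of linear forms, and let $p_{kl}$ be the product with $\ell_k$ and $\ell_l$ omitted. The Leibniz rule and the identity $\ell_k\otimes\ell_l-\ell_l\otimes\ell_k=[\ell_k,\ell_l](u-w)$ give
\[
\cD(p\otimes p)=-\sum_{k<l}[\ell_k,\ell_l]^2\,p_{kl}\otimes p_{kl}.
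\]
Averaging over $S_n$, we get $\cD T_j=-(n-2j)(n-2j-1)T_{j+1}$ for $j<r$. Hence
\begin{equation}\label{TD}
T_r=(-1)^r\frac{s!}{n!}\,\cD^r(q\otimes q).
\end{equation}

Define an equivariant linear map $\Phi:\cP_n\otimes\cP_n\to\cP_s\otimes\cP_s$ by
\[
\{\Phi(p\otimes p'),f\otimes g\}:=\{\cR(p\otimes f),\,p'\otimes g\}.
\]
By \eqref{TD}, it suffices to prove that
\begin{equation}\label{goal}
\Phi=(-1)^s\frac{s!}{n!}\,\cD^r\quad\text{on symmetric tensors.}
\end{equation}
The symmetric tensors are spanned by the elements $\ell^n\otimes\ell'^n+\ell'^n\otimes\ell^n$ with $[\ell,\ell']=1$. These form the $\mathrm{SL}_2(\C)$-orbit of $u^n+w^n$. So we only have to check \eqref{goal} on $u^n+w^n$.

We begin with the right side. For $1\le j\le r$, put
\[
G_j:=\sum_{a+b=n-2j}\frac{(j)_a(j)_b}{a!\,b!}\,u^aw^b .
\]
Since $\Omega(u^aw^b)=a^2u^{a-1}w^b-b^2u^aw^{b-1}$, we have $\cD(u^n+w^n)=n^2G_1$. Let $j<r$ and $a+b=n-2j-1$. The coefficient of $u^aw^b$ in $\Omega G_j$ is
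\[
\frac{(j)_a(j)_b}{a!\,b!}\big((a+1)(j+a)-(b+1)(j+b)\big)=\frac{(j)_a(j)_b}{a!\,b!}(a-b)(n-j).
\]
Its coefficient in $(u-w)G_{j+1}$ is
\[
\frac{(j)_a(j)_b}{a!\,b!}\cdot\frac{a(j+b)-b(j+a)}{j^2}=\frac{(j)_a(j)_b}{a!\,b!}\cdot\frac{a-b}{j}.
\]
Thus $\cD G_j=j(n-j)G_{j+1}$. Because $n-r=r+s$, it follows that
\begin{equation}\label{right}
\frac{s!}{n!}\cD^r(u^n+w^n)=\frac{n\,(r-1)!\,s!}{(r+s)!}\,G_r
=\frac nr\sum_{a+b=s}\binom sa\frac{(r)_a(r)_b}{(r+1)_s}\,u^aw^b .
\end{equation}

For the left side, note that $u^n=x^n\otimes y^n$ and that $\{\omega,y^n\otimes g\}=\{\Pi\omega,g\}$ for $\omega\in\cP_n\otimes\cP_s$. Proposition \ref{prop:R} gives
\[
\{\Phi(u^n),m_a\otimes g\}=(-1)^b\kappa_a\{m_a,g\}.
\]
By \eqref{pairing} and the equality $m_b\otimes m_a=u^bw^a$, this means
\[
\Phi(u^n)=(-1)^s\sum_{a+b=s}\binom sa\kappa_a\,u^bw^a .
\]
The substitution $x\mapsto y$, $y\mapsto-x$ lies in $\mathrm{SL}_2(\C)$ and sends $(u,w)$ to $(-w,-u)$. Since $n\equiv s \pmod 2$, it shows that $\Phi(w^n)$ is given by the same formula with $u$ and $w$ exchanged. Hence
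\[
\Phi(u^n+w^n)=(-1)^s\sum_{a+b=s}\binom sa(\kappa_a+\kappa_b)\,u^aw^b .
\]
Finally,
\[
\kappa_a+\kappa_b=\frac{(r)_a(r)_b}{(r+1)_s}\cdot\frac{(r+a)+(r+b)}{r}=\frac nr\cdot\frac{(r)_a(r)_b}{(r+1)_s}.
\]
Comparison with \eqref{right} proves \eqref{goal}.
\end{proof}

\subsection{Dominance of the permanent}

Now let $A$ be real of rank at most two, so that we may take $v_1,\dots,v_n\in\R^2$. By Schur--Weyl duality \cite[Lecture 6]{FH}, there is a decomposition under $S_n\times\mathrm{SL}_2(\C)$,
\[
V^{\otimes n}\cong\bigoplus_{0\le 2r\le n}M_r\otimes\cP_{n-2r},
\]
where the $M_r$ are pairwise non-isomorphic irreducible representations of $S_n$. The operator $\Sigma$ of \eqref{Sigma} commutes with $S_n$, so it has the form $\bigoplus_r1\otimes\Sigma_r$.

Put $\varepsilon:=x\otimes y-y\otimes x$ and $s=n-2r$. The subspace $\varepsilon^{\otimes r}\otimes\cP_s$ of $V^{\otimes n}$ is an irreducible $\mathrm{SL}_2(\C)$-module of dimension $s+1$. It therefore corresponds to $e\otimes\cP_s$ for some non-zero $e\in M_r$. Consequently, every eigenvalue of $\Sigma$ has an eigenvector of the form
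\[
\eta=\varepsilon^{\otimes r}\otimes f,\qquad f\in\cP_s.
\]
For any tensor $\eta$ of this form,
\begin{equation}\label{Hermitian}
\|\eta\|^2=2^r|f|^2,\qquad
\langle\Sigma\eta,\eta\rangle=\sum_{\sigma\in S_n}|d_\sigma|^2\,|(p_\sigma,f)|^2 .
\end{equation}
Recall from \eqref{gram} that $\per A=n!\,|q|^2$. If $r=0$, then $p_\sigma=q$, and the Cauchy--Schwarz inequality gives $\langle\Sigma\eta,\eta\rangle\le\per A\cdot\|\eta\|^2$.

Let $r\ge1$. The next step is the only one that uses the reality of the vectors. The numbers $d_\sigma$ and the coefficients of $p_\sigma$ are real. Writing $\bar f$ for the form with conjugate coefficients, we obtain
\[
|d_\sigma|^2\,|(p_\sigma,f)|^2=d_\sigma^2\,(p_\sigma,f)(p_\sigma,\bar f)
=d_\sigma^2\,\{p_\sigma\otimes p_\sigma,\,f^\dagger\otimes\bar f^{\,\dagger}\}.
\]
So \eqref{Hermitian} and Proposition \ref{prop:T} give
\begin{align*}
\langle\Sigma\eta,\eta\rangle
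&=2^rn!\,\{T_r,f^\dagger\otimes\bar f^{\,\dagger}\}\\
&=2^rn!\,(-1)^{r+s}\{\cR(q\otimes f^\dagger),\,q\otimes\bar f^{\,\dagger}\}\\
&=2^rn!\,(-1)^r\big(\cR(q\otimes f^\dagger),\,q^\dagger\otimes\bar f\big),
\end{align*}
where the last equality uses $q=(-1)^nq^{\dagger\dagger}$. Both vectors in the last inner product have norm $|q|\,|f|$, because $\cR$ is unitary. Since $\langle\Sigma\eta,\eta\rangle$ is real, we conclude that
\begin{equation}\label{square}
\per A\cdot\|\eta\|^2-\langle\Sigma\eta,\eta\rangle
=2^{r-1}n!\,\Big|\cR(q\otimes f^\dagger)-(-1)^rq^\dagger\otimes\bar f\Big|^2\ge0.
\end{equation}
Thus no eigenvalue of $\pi(A)$ exceeds $\per A$. The number $\per A$ is itself an eigenvalue, being the common row sum. This establishes Theorem \ref{thmA}:

\begin{theorem}
Let $A$ be a real positive semidefinite matrix of rank at most two. Then $\lmax(\pi(A))=\per A$.
\end{theorem}

\begin{remark}
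The bound is attained outside the trivial representation of $S_n$. Suppose that $n=2r$ and that the vectors form $r$ orthonormal pairs. On real forms, $\dagger$ is the rotation by a right angle, so $q^\dagger=(-1)^rq$. Then \eqref{square} vanishes for $s=0$, and the block of the partition $(r,r)$ has the eigenvalue $\per A$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corA}]
Write $A=A'+\operatorname{diag}(\delta_1,\dots,\delta_n)$, where $A'$ is real positive semidefinite of rank at most two and $\delta_k\ge0$. For a positive definite function $c$, expanding the diagonal entries gives
\[
\sum_{\sigma\in S_n}c(\sigma)\prod_ka_{k\sigma(k)}
=\sum_{I\subset\{1,\dots,n\}}\ \prod_{k\notin I}\delta_k\sum_{\sigma\in S_I}c(\sigma)\prod_{k\in I}a'_{k\sigma(k)},
\]
where $S_I\subset S_n$ is the group of permutations of $I$. The restriction of $c$ to $S_I$ is positive definite, and Theorem \ref{thmA} applies to each principal submatrix $A'[I]$. By Proposition \ref{prop:pd}, the inner sum is at most $c(1)\per A'[I]$. Summing over $I$ shows that $A$ satisfies \eqref{pd}.

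It remains to apply \eqref{pd} to three positive definite functions. The character $\chi$, extended by zero outside $G$, gives \eqref{PD}. The function $\sigma\mapsto\prod_kb_{k\sigma(k)}$ gives \eqref{BS1}. The functions $\sigma\mapsto\sum_k\xi_k\overline{\xi_{\sigma(k)}}$, $\xi\in\C^n$, give \eqref{BS2}.
\end{proof}

\section{Cofactor matrices}\label{sec:cofactor}

This section answers Questions \ref{Q3} and \ref{Q2}. We return to the norm $\|\cdot\|$ of Section \ref{sec:gram}.

\subsection{The inequality of Pate}

The proof rests on an estimate for multiplication by a quadratic form.

\begin{proposition}\label{prop:quad}
Let $x,y\in V$ be orthonormal and let $0<\mu\le1$. For every $p\in\Sym V$,
\[
\|(x^2-\mu y^2)p\|^2\ge2\mu\big(\|xp\|^2+\|yp\|^2\big).
\]
\end{proposition}

\begin{proof}
Extend $x,y$ to an orthonormal basis. Both sides are additive when $p$ is split according to its monomials in the other variables and its degree in $x,y$. So we may assume that
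\[
p=\sum_{a+b=d}c_a\,e_{a,b},\qquad e_{a,b}:=\frac{x^ay^b}{\sqrt{a!\,b!}}.
\]
Below $b=d-a$, and $c_a=0$ for $a>d$. Put
\[
Z:=2\sum_a\sqrt{(a+1)(a+2)b(b-1)}\,\operatorname{Re}(c_a\overline{c_{a+2}}),\qquad
L:=x\partial_y-y\partial_x .
\]
In the orthonormal basis $e_{a,b}$ one computes
\begin{align*}
\|(x^2-\mu y^2)p\|^2&=\sum_a\big((a+1)(a+2)+\mu^2(b+1)(b+2)\big)|c_a|^2-\mu Z,\\
\|Lp\|^2&=\sum_a(2ab+a+b)|c_a|^2-Z,\\
\|xp\|^2+\|yp\|^2&=\sum_a(a+b+2)|c_a|^2 .
\end{align*}
Eliminating $Z$, we get
\begin{equation}\label{mixed}
\|(x^2-\mu y^2)p\|^2-2\mu\big(\|xp\|^2+\|yp\|^2\big)=\mu\|Lp\|^2+\sum_a\gamma_a|c_a|^2,
\end{equation}
where
\[
\gamma_a:=\theta_a(\theta_a+1-\mu),\qquad\theta_a:=a+1-\mu(b+1).
\]

The number $\gamma_a$ is negative exactly when $\mu-1<\theta_a<0$. Since $\theta_{a+1}-\theta_a=1+\mu$, this happens for at most one index. If there is no such index, we are done.

Otherwise, fix this index $a$. Then $\gamma_a\ge-\frac14$. From $\theta_a<0$ we have $\mu(b+1)>1$, so $b\ge1$ and $\mu b>\frac12$. Put
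\[
\alpha:=\mu(a+1)b>\tfrac12,\qquad \beta:=\mu(a+2)(b-1)\le2\alpha .
\]
The coefficient of $e_{a+1,b-1}$ in $\sqrt\mu\,Lp$ is $\sqrt\alpha\,c_a-\sqrt\beta\,c_{a+2}$. If $b\ge2$, then $\theta_{a+2}>1$ and hence $\gamma_{a+2}>1$. If $b=1$, then $c_{a+2}=0$. In both cases, the right side of \eqref{mixed} is at least
\[
\big|\sqrt\alpha\,c_a-\sqrt\beta\,c_{a+2}\big|^2+|c_{a+2}|^2-\tfrac14|c_a|^2 .
\]
By the Cauchy--Schwarz inequality, the first two terms add up to at least $\frac{\alpha}{1+\beta}|c_a|^2$. This is enough, because $\frac{\alpha}{1+\beta}\ge\frac{\alpha}{1+2\alpha}>\frac14$.
\end{proof}

Now let $A$ be any positive semidefinite Hermitian matrix of order $n\ge2$, and put $p:=v_3\cdots v_n$. Taking $\xi=(1,-1,0,\dots,0)$ in \eqref{gram}, we see that \eqref{Pate} is the inequality
\begin{equation}\label{Pate2}
\|v_1\otimes v_2p-v_2\otimes v_1p\|^2\le2\|v_1v_2p\|^2 .
\end{equation}
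If $v_1$ and $v_2$ are linearly dependent, the left side vanishes. Suppose that they are independent. Multiplying either vector by a non-zero scalar rescales both sides equally. So we may assume that $\|v_1\|=\|v_2\|$ and $\langle v_1,v_2\rangle\ge0$. Then $v_1+v_2$ is orthogonal to $v_1-v_2$ and is at least as long. After one more common rescaling,
\[
v_1=x+\sqrt\mu\,y,\qquad v_2=x-\sqrt\mu\,y,
\]
with $x,y$ orthonormal and $0<\mu\le1$. The left side of \eqref{Pate2} becomes
\[
4\mu\,\|y\otimes xp-x\otimes yp\|^2=4\mu\big(\|xp\|^2+\|yp\|^2\big),
\]
and the right side is $2\|(x^2-\mu y^2)p\|^2$. Proposition \ref{prop:quad} now yields Theorem \ref{thmB}:

\begin{theorem}
Inequality \eqref{Pate} holds for every positive semidefinite Hermitian matrix of order $n\ge2$.
\end{theorem}

\subsection{Real matrices of rank three}

We use real vectors in $\R^3$ to imitate an arbitrary complex polynomial in one variable. The construction contains a regular polygon, as does Drury's example in \cite{Dru16}.

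Let $V=\C^3$ with standard basis $e_1,e_2,e_3$. In this subsection we work in the orthonormal basis
\[
t:=e_3,\qquad x:=\frac{e_1+\sqrt{-1}\,e_2}{\sqrt2},\qquad y:=\frac{e_1-\sqrt{-1}\,e_2}{\sqrt2}.
\]
The vector $\zeta x+\bar\zeta y$ is real for every $\zeta\in\C$. On $\C[t]\subset\Sym V$ the powers of $t$ are orthogonal, and $\|t^a\|^2=a!$.

\begin{proposition}\label{prop:limit}
Let $h(t)=\prod_{k=1}^m(t+\beta_k)$ with $m\ge1$ and $\beta_k\in\C\setminus\{0\}$. There are real positive semidefinite matrices $A_M$ of rank three, $M\ge2$, with $\per A_M>0$ and
\[
\liminf_{M\to\infty}\frac{\lmax(C(A_M))}{\per A_M}\ge\frac{|h(0)|^2}{2\|h\|^2}\sum_{k=1}^m|\beta_k|^{-2}.
\]
\end{proposition}

\begin{proof}
Put $\zeta_j:=\exp(\pi\sqrt{-1}\,j/M)$. Let $A_M$ be the Gram matrix of the real vectors
\begin{align*}
v_k&:=t+M^{-1/2}(\beta_kx+\overline{\beta_k}\,y), &&1\le k\le m,\\
v_{m+j}&:=\zeta_jx+\overline{\zeta_j}\,y, &&1\le j\le M .
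\end{align*}
They are non-zero and span $\R^3$. Up to a factor of modulus one, the product of the last $M$ of them is $E_M:=y^M-(-x)^M$.

For a fixed homogeneous polynomial $P(t,x,y)$, put $P_M:=P(t,x/\sqrt M,y/\sqrt M)$. We claim that
\begin{equation}\label{limit}
\lim_{M\to\infty}\frac{\|E_MP_M\|^2}{M!}=\|P(t,1,0)\|^2+\|P(t,0,1)\|^2 .
\end{equation}
For $M>\deg P$, the polynomials $x^MP_M$ and $y^MP_M$ have no monomial in common. A monomial $t^ax^by^c$ of $P$ contributes to $\|x^MP_M\|^2/M!$ the squared modulus of its coefficient times
\[
\frac{a!\,c!\,(M+b)!}{M!\,M^{b+c}} .
\]
This tends to $a!$ if $c=0$, and to $0$ otherwise. By homogeneity, the monomials with $c=0$ have distinct exponents $a$. So $\|x^MP_M\|^2/M!$ tends to $\|P(t,1,0)\|^2$. The other term is symmetric, and \eqref{limit} follows.

Put $\ell_k:=t+\beta_kx+\overline{\beta_k}\,y$. Applying \eqref{gram} and \eqref{limit} with $P=\prod_k\ell_k$, we get
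\[
\lim_{M\to\infty}\frac{\per A_M}{M!}=2\|h\|^2 .
\]
Next, take $\xi_k:=1/\overline{\beta_k}$ for $k\le m$ and $\xi_k:=0$ for $k>m$. Put $S:=\sum_k|\beta_k|^{-2}=\|\xi\|^2$. Since $\langle v_k,t\rangle=1$ for $k\le m$, projecting the first tensor factor in \eqref{gram} onto $t$ gives
\[
S\,\lmax(C(A_M))\ge\Big\|\sum_{k\le m}\xi_kq_k\Big\|^2=\|E_MP_M\|^2,
\qquad P:=\sum_{k=1}^m\xi_k\prod_{l\ne k}\ell_l .
\]
The constant term of $P(t,1,0)$ is $h(0)\sum_k\xi_k/\beta_k=h(0)S$. By \eqref{limit},
\[
\liminf_{M\to\infty}\frac{\lmax(C(A_M))}{M!}\ge|h(0)|^2S .
\]
Dividing by the limit of $\per A_M/M!$ completes the proof.
\end{proof}

It remains to choose $h$. The lower bound in Proposition \ref{prop:limit} is unchanged when $h$ is multiplied by a non-zero constant. Put $h_0:=1$ and
\[
h_j(t):=h_{j-1}(t)\Big(1-\big(t/\sqrt{N_j}\big)^{N_j}\Big),
\]
where $N_j$ is an integer larger than $d:=\deg h_{j-1}$. The two summands have no monomial in common, so
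\[
\|h_j\|^2=\|h_{j-1}\|^2+\frac{\|t^{N_j}h_{j-1}\|^2}{N_j^{N_j}}
\le\|h_{j-1}\|^2\Big(1+\frac{(N_j+d)!}{N_j^{N_j}}\Big).
\]
For fixed $d$, the quotient $(N+d)!/N^N$ tends to zero as $N\to\infty$. We can therefore choose the $N_j$ successively so that $\|h_j\|^2<2$ for all $j$.

We have $h_j(0)=1$. The $j$-th factor has $N_j$ zeros of modulus $\sqrt{N_j}$, so it contributes exactly $1$ to $\sum_k|\beta_k|^{-2}$. For $h=h_j$, the lower bound in Proposition \ref{prop:limit} thus exceeds $j/4$. Taking $j\ge4K$ and then $M$ large, we arrive at Theorem \ref{thmC}:

\begin{theorem}
For every $K>0$, there is a real positive semidefinite matrix $A$ of rank three such that $\lmax(C(A))>K\per A>0$.
\end{theorem}

\begin{remark}
Adding a small multiple of the identity makes these examples positive definite. They also show that the rank hypothesis in Question \ref{Q1} cannot be placed on $B$ alone. Take $K=1$, let $\xi\in\R^n$ be a unit eigenvector of $C(A)$ for $\lmax(C(A))$, and put $b_{kl}:=1+\delta\xi_k\xi_l$ with $\delta>0$. Then
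\[
\per(A\circ B)-\per A\cdot\prod_kb_{kk}=\delta\big(\lmax(C(A))-\per A\big)+O(\delta^2),
\]
which is positive for small $\delta$, although $B$ is real of rank at most two. This passage from \eqref{BS2} to \eqref{BS1} is due to Pioge, Pietrasz, Seron, Novo and Cerf \cite{PPSNC}.
\end{remark}

\end{document}
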